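\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
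\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\bD}{\bar{\Delta}}

\begin{document}

\title[Minimal models for cup-one algebras]
{Minimal models for cup-one algebras without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Porter and Suciu constructed a $1$-minimal model, unique up to isomorphism, for
binomial cup-one dgas $A$ over $R=\Z$ or $\F_p$ with $H^0(A)=R$ and $H^1(A)$ free of
finite rank. We remove the finiteness hypothesis and extend their theorem to all
degrees. A $q$-minimal model exists if and only if $q$ successive obstruction modules
are free, the first being $H^1(A)$, and it is then unique up to isomorphism. Over
$\F_p$, a full minimal model always exists. We also introduce flat $1$-minimal models
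and show that every connected space has one over $\Z$, even when its first cohomology
is not free. These models are directed unions of finitely generated $1$-minimal
algebras. It follows that connected binomial cup-one dgas are classified, up to
$1$-quasi-isomorphism, by pro-$p$ groups over $\F_p$, and by pro-objects in finitely
generated, torsion-free nilpotent groups over $\Z$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
Binomial cup-one differential graded algebras were introduced by Porter and Suciu
\cite{PS21} to record the $\cup_1$-products and binomial operations on the
$1$-cochains of a space. The main theorem of \cite{PS} (Theorem~1.3 there) states that
such an algebra $A$, over $R=\Z$ or $\F_p$, has a $1$-minimal model, unique up to
isomorphism, provided $H^0(A)=R$ and $H^1(A)$ is free of finite rank. Under the same
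hypotheses, the sequel \cite{PSgroups} studies the group attached to the model, and
for a space identifies it with a completion of the fundamental group.

In this paper we determine exactly when the model exists, and we continue it to all
degrees. We then construct a replacement for the $1$-minimal model which applies to
every connected space, and use it to classify connected binomial cup-one dgas up to
$1$-quasi-isomorphism. Throughout, $R$ is either $\F_p$ or a principal ideal domain
which is a binomial ring, such as a subring of $\Q$, the $p$-adic integers, or a field
of characteristic $0$.

Our inductive constructions follow the scheme of Sullivan \cite{Sullivan}, as do those
of \cite{PS}. In degrees above one we attach free associative generators, as in the
models of Halperin and Lemaire \cite{HL}; see also \cite{Huebschmann}. Ekedahl
\cite{Ekedahl} and Horel \cite{Horel} model nilpotent spaces of finite type by
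cosimplicial binomial rings. These carry more structure in high degrees than the
algebras considered here, and Ekedahl shows that his minimal models are not unique
over $\Z$.

The relation between rational $1$-minimal models and degree-zero bar cohomology is
classical; see \cite{BK}. For the cochains of a space over a principal ideal domain,
Gadish \cite{Gadish} identifies this bar cohomology with the conilpotent dual of the
group ring, and Friedman, Gadish, Koytcheff, Sinha, and Walter \cite{FGKSW} study it
as a Hopf algebra. P\'al and Quick \cite{PQ} use it to recover a pro-$p$ group from
the $E_2$-structure on its cochains. Here we work from the cup-one axioms alone. We
show that the resulting Hopf algebra is binomial, that it is a union of free binomial
algebras, and that it is itself free exactly when $H^1(A)$ is a free module.

\subsection{Minimal models in all degrees}
A \emph{$q$-minimal algebra} is built from $R$ by Hirsch extensions, first in degree
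$1$, then in degree $2$, and so on up to degree $q$ (Definition~\ref{def:minimal}).
The sets of generators may have any cardinality. A \emph{$q$-minimal model} for $A$ is
a $q$-quasi-isomorphism $\rho\colon\M\to A$ from such an algebra. For $q=\infty$ we
speak of a \emph{minimal model}, and for $q=0$ we mean the unit $R\to A$. We write
$\Fib(\rho)$ for the mapping fiber of $\rho$, with $\Fib^i(\rho)=\M^i\oplus A^{i-1}$.

\begin{theorem}
\label{thm:main}
Let $A$ be a binomial cup-one dga over $R$ with $H^0(A)=R$.
\begin{enumerate}[itemsep=2pt]
\item $A$ has a $1$-minimal model if and only if $H^1(A)$ is a free $R$-module.
\item Let $1\le q<\infty$, and suppose $A$ has a $(q-1)$-minimal model $\rho$. Up to
isomorphism, the module $\OO_q(A)=H^{q+1}(\Fib(\rho))$ is independent of $\rho$, and
$A$ has a $q$-minimal model if and only if $\OO_q(A)$ is free. Moreover, $A$ has a
minimal model if and only if this condition holds at every stage. In particular, a
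minimal model always exists over $\F_p$.
\item Let $1\le q\le\infty$, let $\rho\colon\M\to A$ and $\rho'\colon\M'\to A'$ be
$q$-minimal models, and let $\varphi\colon A\to A'$ be a morphism. There is a morphism
$f\colon\M\to\M'$ and a homotopy from $\varphi\rho$ to $\rho'f$. If $\varphi$ is a
$q$-quasi-isomorphism, then $f$ is an isomorphism.
\end{enumerate}
\end{theorem}

Taking $\varphi=\id$ in (3) gives uniqueness. The theorem of Porter and Suciu is the
case where $q=1$, the ring is $\Z$ or $\F_p$, and $H^1(A)$ has finite rank. Each
degree may require infinitely many Hirsch extensions, and each extension requires a
basis for some cohomology module. The key to existence is that, in a given degree,
freeness of the first of these modules forces freeness of all the others.

\subsection{Flat $1$-minimal models}
The group $H^1(X;\Z)$ need not be free, so some spaces have no integral $1$-minimal
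model. To treat them, we use the fact that a $1$-minimal algebra is the cobar
construction $\Omega H$ of a Hopf algebra $H$ which is binomial as an algebra and
conilpotent as a coalgebra. We call any such $H$ a \emph{unipotent binomial Hopf
algebra}, and we call a $1$-quasi-isomorphism $\Omega H\to A$ a \emph{flat $1$-minimal
model}. The next result is proved in Section~\ref{sect:flat}.

\begin{theorem}
\label{thm:flat}
Let $A$ be a binomial cup-one dga over $R$.
\begin{enumerate}[itemsep=2pt]
\item If $A$ is connected, that is, $A^0=R$, then the degree-zero bar cohomology
$\HH(A)$ is a unipotent binomial Hopf algebra, and there is a flat $1$-minimal model
$\Omega\HH(A)\to A$ which is strictly natural in $A$. Consequently, $C^*(X;R)$ has a
flat $1$-minimal model for every connected $\Delta$-complex $X$.
\item If $A$ is augmented, any two flat $1$-minimal models for $A$ are related by a
unique isomorphism which commutes with the maps to $A$ up to pointed homotopy.
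\item Every flat $1$-minimal model for $A$ is a directed union of finitely generated
$1$-minimal algebras. It is itself $1$-minimal if and only if $H^1(A)$ is free.
\end{enumerate}
\end{theorem}

\subsection{Classification by pro-groups}
Let $\TT_{\Z}$ be the category of finitely generated, torsion-free nilpotent groups,
and let $\TT_{\F_p}$ be the category of finite $p$-groups. A group $\Gamma$ in either
category has a Hopf algebra $\PP(\Gamma)$ of polynomial functions. We write
$[\,\cdot\,,\cdot\,]_*$ for the set of pointed, multiplicative homotopy classes
(Section~\ref{subsec:homotopy}). In Section~\ref{sect:groups} we prove the following.

\begin{theorem}
\label{thm:groups}
Let $R=\Z$ or $\F_p$.
\begin{enumerate}[itemsep=2pt]
\item The localization of the category of connected binomial cup-one dgas at the
$1$-quasi-isomorphisms is anti-equivalent to $\Pro(\TT_R)$. If $A$ corresponds to
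$\GG(A)=\{\Gamma_\lambda\}$, then
$H^*(\Omega\HH(A))\cong\colim H^*(\Gamma_\lambda;R)$.
\item For any augmented $A$ with $H^0(A)=R$, the functor
$\Gamma\mapsto[\Omega\PP(\Gamma),A]_*$ on $\TT_R$ is pro-representable if and only if
$H^1(A)$ is torsion-free. The representing object $\GG(A)$ agrees with the one in (1)
for connected $A$, and is invariant under augmentation-preserving
$1$-quasi-isomorphisms.
\item For every pointed, connected $\Delta$-complex $X$, the pro-group
$\GG(C^*(X;R))$ is the system of all quotients of $\pi_1(X)$ which belong to $\TT_R$.
\end{enumerate}
\end{theorem}

We also interpret the first new obstruction in Theorem~\ref{thm:main}. For the
integral cochains of $X$, the group $\OO_2$ has no $p$-torsion precisely when every
finite $p$-quotient of $\pi_1(X)$ factors through a quotient in $\TT_\Z$
(Theorem~\ref{thm:torsion}).

\subsection{On the axioms}
Definition~\ref{def:dga} lists two conditions that are used in the arguments of
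\cite{PS} but are not among its axioms. The module $A^2$ must be torsion-free, so that
one can divide by $n+1$ in \cite[Lemma~6.3]{PS}. The product $\cup_1$ must be
$A^0$-bilinear, so that the Hirsch identity can hold in $A\ot C^*([0,1];R)$. All
cochain algebras of spaces satisfy both conditions. Examples~\ref{ex:axiom5} and
\ref{ex:axiom6} show that \cite[Theorem~1.3]{PS} itself fails if either is omitted.
Our numbering for \cite{PS} follows the preprint version of January 26, 2025.

\section{Cup-one algebras and Hopf algebras}
\label{sect:prelim}

In this section we fix definitions, and we describe morphisms and homotopies defined
on a cobar construction. Tensor products are taken over $R$. We use freely that
torsion-free $R$-modules are flat, and that submodules of free $R$-modules of any rank
are free. A submodule $U$ of a torsion-free module $W$ is \emph{saturated} if $W/U$ is
torsion-free. In that case, flatness gives
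\begin{equation}
\label{eq:sat}
(U\ot W)\cap(W\ot U)=U\ot U.
\end{equation}

\subsection{Binomial algebras}
Set $\zeta_n(a)=a(a-1)\cdots(a-n+1)/n!$, where $n<p$ if $R=\F_p$. A \emph{binomial
algebra} is a commutative $R$-algebra which, in characteristic $0$, is torsion-free
over $R$ and closed under all $\zeta_n$, and which, for $R=\F_p$, satisfies $a^p=a$.

We recall some standard facts from \cite{Elliott} and \cite[Section~5]{PS}. Algebra
maps commute with the operations $\zeta_n$. Saturated subalgebras, torsion-free
quotients, and tensor products of binomial algebras are binomial. The free binomial
algebra $\Int(\bX)$ on a set $\bX$ is $R\ot_\Z\Int(\Z^{\bX})$ in characteristic $0$,
where $\Int(\Z^{\bX})$ is the ring of integer-valued polynomials. Over $\F_p$ it is
$\F_p[\bX]/(x^p-x)$. In both cases it has an $R$-basis consisting of the products
$\zeta_I=\prod_x\zeta_{I(x)}(x)$, with $I$ finitely supported. Finally,
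\begin{equation}
\label{eq:vandermonde}
\zeta_n(a+b)=\sum_{i+j=n}\zeta_i(a)\zeta_j(b).
\end{equation}
When we say that a binomial algebra is generated by a subset, we allow the use of the
operations $\zeta_n$. A saturated subalgebra containing a generating set is thus the
whole algebra.

\subsection{Binomial cup-one dgas}
Our dgas are unital, associative, and non-negatively graded. We write their products by
juxtaposition, and we let $D^2(A)\subset A^2$ be the span of the products of two
elements of $A^1$.

\begin{definition}
\label{def:dga}
A \emph{binomial cup-one dga} is a dga $A$ with a product
$\cup_1\colon A^1\ot A^1\to A^1$, subject to the following conditions, in which
$a,a',b,b'\in A^1$ and $c\in A^0$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $A^0$ is a binomial algebra, and so is the algebra $R\oplus A^1$ obtained by
adjoining a unit to $(A^1,\cup_1)$.
\item The rules $(ab)\cup_1a'=a(b\cup_1a')+(a\cup_1a')b$ and
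$(ab)\circ(a'b')=(a\cup_1a')(b\cup_1b')$ define linear maps on $D^2(A)\ot A^1$ and
$D^2(A)\ot D^2(A)$.
\item $a\cup_1dc=ac-ca$.
\item If $da,db\in D^2(A)$, then
\[
d(a\cup_1b)=-ab-ba+da\cup_1b+db\cup_1a-da\circ db.
\]
\item $A^2$ is torsion-free.
\item $(ca)\cup_1b=c(a\cup_1b)$.
\end{enumerate}
A \emph{morphism} is a dga map which preserves $\cup_1$ in degree $1$.
\end{definition}

Conditions (i)--(iv) are those of \cite{PS}. All six hold for the cochains $C^*(X;R)$
of a $\Delta$-complex, where $\cup_1$ is the pointwise product of functions on edges;
see \cite[Theorem~4.7]{PS} for (ii)--(iv). An \emph{augmentation} is a dga map
$\eps_A\colon A\to R$.

A morphism $\varphi\colon B\to A$ is a \emph{$q$-quasi-isomorphism} if $H^i(\varphi)$
is bijective for $i\le q$ and injective for $i=q+1$. Its mapping fiber is the complex
\[
\Fib^i(\varphi)=B^i\oplus A^{i-1},\qquad d(b,a)=(db,\varphi(b)-da).
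\]
By the long exact sequence, $\varphi$ is a $q$-quasi-isomorphism if and only if
$H^i(\Fib(\varphi))=0$ for all $i\le q+1$.

\subsection{The cobar construction}
\label{subsec:cobar}
A \emph{coalgebra} will mean a torsion-free, coassociative, counital, coaugmented
coalgebra $C=R1\oplus\bar C$, where $\bar C=\ker\eps$. For $h\in\bar C$, put
$\bD h=\Delta h-h\ot1-1\ot h$. Let $F_n=F_nC$ be the kernel of the iterate
$\bar C\to\bar C^{\ot(n+1)}$ of $\bD$. Thus $F_0=0$, and $F_1=\Prim C$ is the module
of primitives. Each $F_n$ is saturated, so coassociativity and \eqref{eq:sat} give
\begin{equation}
\label{eq:filtration}
\bD F_n\subset F_{n-1}\ot F_{n-1}.
\end{equation}
We call $C$ \emph{conilpotent} if $\bar C=\bigcup F_n$. An element of $\bar C$ lies in
$F_n$ if and only if each of its iterated coproducts is a sum of tensors having at
most $n$ factors different from $1$. In a bialgebra, it follows that
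$F_mF_n\subset F_{m+n}$.

The cobar construction $\Omega C$ is the tensor algebra on $\bar C$, placed in degree
$1$, with $dh=-\bD h$. Note that $H^1(\Omega C)=\Prim C$. We identify a map of graded
algebras $\Omega C\to A$ with a linear map $\varphi\colon C\to A^1$ such that
$\varphi(1)=0$. It is a dga map if and only if $\varphi$ is \emph{twisting}, that is,
\begin{equation}
\label{eq:twisting}
d\varphi+\varphi*\varphi=0,
\end{equation}
where $*$ denotes convolution.

Let $H$ be a unipotent binomial Hopf algebra. Give $\Omega H$ the $\cup_1$-product
defined by multiplication in $\bar H$. For $a,b\in\bar H$, the identity
$\Delta(ab)=\Delta a\,\Delta b$ reads
\begin{align*}
\bD(ab)={}&a\ot b+b\ot a+\bD a\,(b\ot1+1\ot b)\\
&+\bD b\,(a\ot1+1\ot a)+\bD a\,\bD b,
\end{align*}
which is exactly condition (iv). Hence $\Omega H$ is a connected binomial cup-one dga.
Morphisms $\Omega H\to\Omega H'$ are the same as Hopf algebra maps $H\to H'$. When
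$H=\Int(\bX)$, the underlying algebra of $\Omega H$ is the algebra
$\mathsf{T}_R(\bX)$ of \cite{PS}.

A linear map $\varphi\colon H\to A^1$ is \emph{multiplicative} if
$\eps+\varphi\colon H\to R\oplus A^1$ is an algebra map. Morphisms $\Omega H\to A$ are
thus the multiplicative twisting maps.

\begin{lemma}[cf.\ {\cite[Lemma~6.3]{PS}}]
\label{lem:generators}
If a multiplicative map $\varphi\colon H\to A^1$ satisfies \eqref{eq:twisting} on a
subset of $\bar H$ that generates $H$, then $\varphi$ is twisting.
\end{lemma}

\begin{proof}
The algebra map $\varphi\colon\Omega H\to A$ preserves $\cup_1$, and hence both
operations in (ii). The submodule $E=\{h\in\bar H\mid d\varphi(h)=\varphi(dh)\}$ is
saturated, by (v). If $a,b\in E$, then $d\varphi(a)$ and $d\varphi(b)$ lie in
$D^2(A)$. Applying (iv) in $\Omega H$ and in $A$ gives $a\cup_1b\in E$. So $R\oplus E$
is a saturated subalgebra containing the generators, and therefore equals $H$.
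\end{proof}

\subsection{Homotopies}
\label{subsec:homotopy}
The dga $C^*([0,1];R)$ has a basis $t_0,t_1,u$, where $t_0,t_1$ are orthogonal
idempotents with sum $1$, and $u=t_0ut_1=dt_1=-dt_0$. As in \cite{PS}, a
\emph{homotopy} from $\varphi_0\colon B\to A$ to $\varphi_1\colon B\to A$ is a dga map
$B\to A\ot C^*([0,1];R)$ of the form $\varphi_0t_0+\varphi_1t_1+su$. Equivalently, it
is a linear map $s\colon B\to A$ of degree $-1$ such that
\begin{equation}
\label{eq:homotopy}
\begin{aligned}
s(bb')&=\varphi_0(b)s(b')+(-1)^{|b'|}s(b)\varphi_1(b'),\\
s(db)&=ds(b)+(-1)^{|b|}\bigl(\varphi_1(b)-\varphi_0(b)\bigr).
\end{aligned}
\end{equation}
Given the first identity, the second need only be checked on algebra generators.
Homotopic maps are chain homotopic, so they agree on cohomology and have isomorphic
mapping fibers. If $A$ is augmented, we call $s$ \emph{pointed} when $\eps_As=0$.

Suppose $B=\Omega H$. Then $s$ is determined by the linear map $c\colon H\to A^0$ with
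$c(1)=1$ and $c|_{\bar H}=s$, and \eqref{eq:homotopy} becomes
\begin{equation}
\label{eq:gauge}
dc=c*\varphi_1-\varphi_0*c.
\end{equation}
This is the usual gauge relation between twisting cochains. We call the homotopy
\emph{multiplicative} if $c$ is an algebra map.

\begin{lemma}
\label{lem:gauge}
Let $\varphi_0\colon\Omega H\to A$ be a morphism, and let $c\colon H\to A^0$ be an
algebra map.
\begin{enumerate}
\item If $\varphi_1\colon\Omega H\to A$ is a morphism and \eqref{eq:gauge} holds on a
generating set of $H$, then it holds on all of $H$.
\item The map $\varphi_0^c=c^{-1}*\varphi_0*c+c^{-1}*dc$ defines a morphism
$\Omega H\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (vi), the product
\[
(x,a)(y,b)=(xy,\,xb+ya+a\cup_1b)
\]
makes $P=A^0\oplus A^1$ into a torsion-free, commutative, associative algebra. The
maps $\sigma(x)=(x,0)$ and $\tau(x)=(x,dx)$ from $A^0$ to $P$ are algebra maps; for
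$\tau$, use (iii) and the Leibniz rule. Put $\alpha_i=(\eps,\varphi_i)\colon H\to P$.
Using (iii) again, we find
\[
(\sigma c)*\alpha_1=(c,\;c*\varphi_1),\qquad
\alpha_0*(\tau c)=(c,\;dc+\varphi_0*c).
\]
Thus \eqref{eq:gauge} says that $(\sigma c)*\alpha_1=\alpha_0*(\tau c)$. The algebra
maps $H\to P$ form a group under convolution. In (1), both sides are therefore algebra
maps, and their equalizer is a saturated subalgebra containing the generators.

In (2), the map $\varphi_1=\varphi_0^c$ satisfies \eqref{eq:gauge}. Hence
$\alpha_1=(\sigma c)^{-1}*\alpha_0*(\tau c)$ is an algebra map, and $\varphi_1$ is
multiplicative. It is twisting because
$d\varphi_1+\varphi_1*\varphi_1=c^{-1}*(d\varphi_0+\varphi_0*\varphi_0)*c$.
\end{proof}

For augmented $A$, the group of algebra maps $c\colon H\to A^0$ with $\eps_Ac=\eps$
therefore acts on the set of morphisms $\Omega H\to A$. We denote the set of orbits by
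$[\Omega H,A]_*$.

\section{Hirsch extensions of arbitrary rank and degree}
\label{sect:hirsch}

We now define the building blocks of our models, and compute the effect of each one on
cohomology in the two lowest degrees.

\subsection{Hirsch extensions and minimal algebras}
Let $H$ be a unipotent binomial Hopf algebra, let $\bY$ be any set, and let
$z_y\in Z^2(\Omega H)$ for $y\in\bY$. Extend $\Delta$ and $\eps$ to algebra maps on
$H'=H\ot\Int(\bY)$ by
\[
\Delta y=y\ot1+1\ot y-z_y,\qquad\eps(y)=0.
\]
The counit identities hold on $y$, and coassociativity on $y$ is the equation
$dz_y=0$. So $H'$ is a bialgebra. The saturated subalgebra $R\oplus\bigcup F_nH'$
contains $H$ and $\bY$. Hence $H'$ is conilpotent, and in particular has an antipode.
We call $\Omega H\subset\Omega H'$ a \emph{Hirsch extension of degree $1$}. This is
the notion used in \cite{PS}.

Now let $k\ge2$, let $\M$ be a connected binomial cup-one dga, and let
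$z_y\in Z^{k+1}(\M)$ for $y\in\bY$. Let $V$ be the free module on $\bY$, placed in
degree $k$. The corresponding \emph{Hirsch extension of degree $k$} is the free
product of associative algebras
\[
\M\sqcup T(V)=\bigoplus_{r\ge0}(\M\ot V)^{\ot r}\ot\M,\qquad dy=z_y.
\]
It is again a binomial cup-one dga, since $\M^0$, $\M^1$, and $D^2(\M)$ are unchanged
and the degree-two part remains torsion-free.

In either case, extensions of a morphism $\rho\colon\M\to A$ to the Hirsch extension
correspond to families $a_y\in A^k$ with $da_y=\rho(z_y)$. For $k=1$, this follows
from Lemma~\ref{lem:generators}.

\begin{definition}
\label{def:minimal}
Let $0\le q\le\infty$. A \emph{$q$-minimal algebra} is the union $\M$ of a chain
$R=\M(0)\subset\M(1)\subset\cdots$, indexed by the integers $0\le k\le q$, in which
each $\M(k)$ with $k\ge1$ is the union of a sequence of Hirsch extensions of degree
$k$ starting from $\M(k-1)$. Empty sets of generators are allowed.
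\end{definition}

Each $\M^i$ is a free module. The subalgebra $\M(k)$ is generated by $\M^{\le k}$, so
it is preserved by morphisms. The inclusion $\M(k)\subset\M$ is a
$k$-quasi-isomorphism, because the quotient vanishes in degrees at most $k$.

\subsection{The cohomology of an extension}
The next lemma takes the place of the finiteness arguments in \cite{PS}.

\begin{lemma}
\label{lem:quotient}
Let $\M\subset\M'$ be a Hirsch extension of degree $k\ge1$, and let $V$ be the span of
the new generators. Then $H^i(\M'/\M)=0$ for $i<k$, and $H^k(\M'/\M)=V$. If $H^1(\M)$
is free, then so is $H^{k+1}(\M'/\M)$. The latter has finite rank if $H^1(\M)$ and $V$
do.
\end{lemma}

\begin{proof}
The quotient vanishes in degrees below $k$. Suppose first that $k\ge2$. Since
$2k>k+1$, the quotient is $V$ in degree $k$ and $(\M^1\ot V)\oplus(V\ot\M^1)$ in
degree $k+1$. The differential vanishes on $V$. It maps the two summands in degree
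$k+1$ to the distinct summands $\M^2\ot V$ and $V\ot\M^2$, by $d\ot1$ and $\pm1\ot d$.
Hence
\[
H^{k+1}(\M'/\M)=(H^1(\M)\ot V)\oplus(V\ot H^1(\M)),
\]
and all the claims follow.

Now let $k=1$, with $\M=\Omega H$ and $\M'=\Omega H'$. Write
$H'=\bigoplus_IH\zeta_I$, where $I$ runs over the multi-indices on $\bY$. Give
$H\zeta_I$ the weight $|I|=\sum_yI(y)$, and extend weights additively to $\M'$. By
\eqref{eq:vandermonde},
\[
\Delta(h\zeta_I)=\Delta(h)\sum_{J+J'+J''=I}(\zeta_J\ot\zeta_{J'})
\prod_y\zeta_{J''(y)}(-z_y).
\]
The last product lies in the binomial algebra $H\ot H$, so it has weight $0$. The
elements of weight at most $n$ therefore form a subcomplex $W_n\subset\M'$, with
$W_0=\M$, and only the terms with $J''=0$ survive in $\gr_n=W_n/W_{n-1}$. Thus
$\bigoplus_n\gr_n=\Omega(H\ot D)$, where $D$ is the graded coalgebra with basis
$\{\zeta_I\}$ and coproduct $\Delta\zeta_I=\sum_{J+J'=I}\zeta_J\ot\zeta_{J'}$.

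The complex $\Omega D$ is a direct sum over multidegrees, each involving finitely many
variables, and $H^1(\Omega D)=\Prim D=V$. We claim that $H^*(\Omega D)$ is free. Over
$\F_p$ there is nothing to prove. In characteristic $0$, we may assume that $\bY$ is
finite. Then $D$ is the graded dual of a polynomial algebra $S$, and
$H^*(\Omega D)=\operatorname{Ext}^*_S(R,R)$ is an exterior algebra, by the Koszul
resolution. (This computation also appears in \cite{Ekedahl,Horel}.)

For any coalgebra $C$, the complex $\Omega C$ is the normalization of the cosimplicial
module $C^{\ot\bullet}$. By the Eilenberg--Zilber theorem
\cite[Theorem~8.5.1]{Weibel}, in its cosimplicial form, $\gr_n$ has the cohomology of
$\M\ot(\Omega D)_n$, where the subscript denotes the weight. The K\"unneth formula now
gives $H^1(\gr_n)=0$ for $n\ge2$, and
\begin{equation}
\label{eq:gr}
\bigoplus_{n\ge1}H^2(\gr_n)\cong(H^1(\M)\ot V)\oplus H^2(\Omega D).
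\end{equation}
An element $\sum h_yy$ of $H\ot D$ can be primitive only if $\Delta h_y=h_y\ot1$, that
is, $h_y\in R$, for all $y$. So $H^1(\gr_1)$ is the span $V$ of $\bY$.

The long exact sequences now show that $H^1(W_n/W_0)=V$ for all $n\ge1$, and that
\[
0\longrightarrow H^2(W_{n-1}/W_0)\longrightarrow H^2(W_n/W_0)
\longrightarrow H^2(\gr_n)
\]
is exact. Passing to the colimit, we get $H^1(\M'/\M)=V$. Moreover, $H^2(\M'/\M)$ is
the union of an increasing sequence of submodules whose successive quotients embed in
the summands of \eqref{eq:gr}. If $H^1(\M)$ is free, these quotients are free, and
$H^2(\M'/\M)$ is isomorphic to their direct sum. If $H^1(\M)$ and $V$ have finite
rank, then so does \eqref{eq:gr}.
\end{proof}

\section{The existence of minimal models}
\label{sect:existence}

In this section we show that the passage from one degree to the next is governed by a
single module.

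\begin{theorem}
\label{thm:existence}
Let $1\le q<\infty$, and let $\rho_0\colon\NN\to A$ be a $(q-1)$-minimal model. Then
$\rho_0$ extends to a $q$-minimal model $\rho\colon\M\to A$ with $\M(q-1)=\NN$ if and
only if $H^{q+1}(\Fib(\rho_0))$ is free.
\end{theorem}

\begin{proof}
Suppose $\rho$ exists. Since $\Fib(\rho)/\Fib(\rho_0)=\M/\NN$, and $\Fib(\rho)$ has no
cohomology in degrees $q$ and $q+1$, we have
$H^{q+1}(\Fib(\rho_0))\cong H^q(\M/\NN)$. The complex $\M/\NN$ vanishes below degree
$q$ and is free in degree $q$. Hence this module is free.

For the converse, start with $\M_0=\NN$. We construct Hirsch extensions
$\M_n\subset\M_{n+1}$ of degree $q$, and compatible morphisms
$\rho_n\colon\M_n\to A$, such that
\begin{equation}
\label{eq:induction}
H^i(\Fib(\rho_n))=0\ \text{ for $i\le q$},\qquad
H^{q+1}(\Fib(\rho_n))\ \text{ is free}.
\end{equation}
For $n=0$ this is the hypothesis. Given $\rho_n$, choose cocycles
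$(z_y,a_y)\in\M_n^{q+1}\oplus A^q$, indexed by a set $\bX_{n+1}$, whose classes form a
basis of $H^{q+1}(\Fib(\rho_n))$. Thus $dz_y=0$ and $da_y=\rho_n(z_y)$. Define
$\M_{n+1}$ and $\rho_{n+1}$ by $dy=z_y$ and $\rho_{n+1}(y)=a_y$, and consider the
exact sequence
\[
0\longrightarrow\Fib(\rho_n)\longrightarrow\Fib(\rho_{n+1})
\longrightarrow\M_{n+1}/\M_n\longrightarrow0.
\]
The connecting map $H^q(\M_{n+1}/\M_n)\to H^{q+1}(\Fib(\rho_n))$ sends $y$ to the
class of $(z_y,a_y)$. By Lemma~\ref{lem:quotient}, it is an isomorphism. It follows
that
\begin{enumerate}[label=(\alph*)]
\item $H^i(\Fib(\rho_{n+1}))=0$ for $i\le q$;
\item the map $H^{q+1}(\Fib(\rho_n))\to H^{q+1}(\Fib(\rho_{n+1}))$ is zero;
\item $H^{q+1}(\Fib(\rho_{n+1}))$ embeds in $H^{q+1}(\M_{n+1}/\M_n)$.
\end{enumerate}
The module $H^1(\M_n)=Z^1(\M_n)$ is free, being a submodule of $\M_n^1$. So (a), (c),
and Lemma~\ref{lem:quotient} give \eqref{eq:induction} for $n+1$.

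Let $\rho\colon\M\to A$ be the union of the $\rho_n$. By (a) and (b),
$H^i(\Fib(\rho))=0$ for $i\le q+1$, as required.
\end{proof}

\begin{remark}
\label{rem:degree-one}
Let $q=1$. Then $H^2(\Fib(\rho_0))=H^1(A)$, so $\bX_1$ consists of cocycles which map
to any prescribed basis of $H^1(A)$. For $n\ge1$, we have
$H^2(\Fib(\rho_n))=\ker H^2(\rho_n)$. If $H^1(A)$ has finite rank, then every $\bX_n$
is finite, by (c) and Lemma~\ref{lem:quotient}. In that case the construction yields a
$1$-minimal model in the precise sense of \cite{PS}.
\end{remark}

\section{Uniqueness and functoriality}
\label{sect:uniqueness}

We first lift morphisms up to homotopy, and then show that equivalences between
minimal algebras are isomorphisms.

\subsection{Lifting up to homotopy}

\begin{lemma}
\label{lem:lift}
Let $\psi\colon B\to A$ be a $q$-quasi-isomorphism, let $\M$ be a $q$-minimal algebra,
and let $\varphi\colon\M\to A$ be a morphism. There is a morphism $f\colon\M\to B$ and
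a homotopy $s$ from $\varphi$ to $\psi f$ which is multiplicative on $\M(1)$. If $A$
is augmented, $s$ can be chosen to be pointed.
\end{lemma}

\begin{proof}
It suffices to extend such a pair $(f,s)$ across a Hirsch extension of degree
$k\le q$. For each new generator $y$, consider
\[
o(y)=\bigl(f(dy),\ \varphi(y)+(-1)^ks(dy)\bigr)\in\Fib^{k+1}(\psi).
\]
Applied to the cocycle $dy$, equation \eqref{eq:homotopy} gives
$\psi f(dy)-\varphi(dy)=(-1)^kds(dy)$. Hence $o(y)$ is a cocycle. Since
$H^{k+1}(\Fib(\psi))=0$, there are $f(y)\in B^k$ and $s(y)\in A^{k-1}$ with
$o(y)=d\bigl(f(y),(-1)^{k+1}s(y)\bigr)$. This equation says that $df(y)=f(dy)$, and
that the second identity in \eqref{eq:homotopy} holds for $y$.

For $k\ge2$, these values extend freely to the required pair. For $k=1$, extend $f$ to
a morphism by Lemma~\ref{lem:generators}, and extend $c$ to an algebra map with
$c(y)=s(y)$. By Lemma~\ref{lem:gauge}(1), $c$ defines a homotopy. If $A$ is augmented,
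first subtract the constant $\eps_A(s(y))$ from $s(y)$. The algebra maps $\eps_Ac$ and
$\eps$ then agree on generators, and so are equal.
\end{proof}

In degree one, the pointed lift is unique under weaker hypotheses.

\begin{lemma}
\label{lem:unique-lift}
Let $\psi\colon B\to A$ be a morphism with $H^1(\psi)$ injective, where $B$ is
connected, $A$ is augmented, and $H^0(A)=R$. Let $H$ be a unipotent binomial Hopf
algebra, and let $\varphi\colon\Omega H\to A$ be a morphism. There is at most one pair
consisting of a morphism $f\colon\Omega H\to B$ and a pointed homotopy $s$ from
$\varphi$ to $\psi f$.
\end{lemma}

\begin{proof}
Suppose two such pairs $(f,s)$ and $(f',s')$ agree on $F_{n-1}$, and let $h\in F_n$.
By \eqref{eq:filtration}, they agree on $dh$. Hence $b=f(h)-f'(h)$ is a cocycle, and
\eqref{eq:homotopy} gives $\psi(b)=d(s(h)-s'(h))$. Since $Z^1(B)=H^1(B)$ injects into
$H^1(A)$, we get $b=0$. Then $s(h)-s'(h)$ lies in $H^0(A)=R$ and has augmentation $0$,
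so it vanishes. The claim follows by induction on $n$.
\end{proof}

\subsection{Rigidity}
The next lemma is a coalgebra version of a theorem of Stallings \cite{Stallings}.

\begin{lemma}
\label{lem:rigid-one}
Let $f\colon H\to H'$ be a map of unipotent binomial Hopf algebras. If $f$ is
injective on primitives, then $f$ is injective. If $\Omega f$ is a
$1$-quasi-isomorphism, then $f$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose $f$ is injective on primitives and on $F_{n-1}$. By flatness, $f\ot f$ is
injective on $F_{n-1}\ot F_{n-1}$. An element of $F_n\cap\ker f$ is therefore
primitive, and hence zero. This proves the first claim by induction.

For the second, $\Omega f$ is injective by the first claim and flatness. Suppose
$F_{n-1}H'\subset f(\bar H)$, and let $h'\in F_nH'$. Then $dh'=f(z)$ for some $z$ of
degree $2$, which is a cocycle because $\Omega f$ is injective. Since $H^2(\Omega f)$
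is injective, $z=dh$ for some $h\in\bar H$. Now $h'-f(h)$ is primitive, so it lies in
the image of $f$. Hence so does $h'$.
\end{proof}

\begin{proposition}
\label{prop:rigid}
A $q$-quasi-isomorphism $f\colon\M\to\M'$ between $q$-minimal algebras is an
isomorphism.
\end{proposition}

\begin{proof}
We show by induction on $k\le q$ that $f\colon\M(k)\to\M'(k)$ is bijective. For $k=1$
this map is a $1$-quasi-isomorphism, and Lemma~\ref{lem:rigid-one} applies.

Let $k\ge2$, and use $f$ to identify $\M(k-1)$ and $\M'(k-1)$ with a single algebra
$\NN$. Write $\M(k)=\NN\sqcup T(V)$ and $\M'(k)=\NN\sqcup T(V')$. Let $V_n\subset V$
and $V'_n\subset V'$ be spanned by the generators of the first $n$ Hirsch extensions
of degree $k$. Since $\M^k=\NN^k\oplus V$, and likewise for $\M'$, the map $f$ induces
a linear map $\bar f\colon V\to V'$.

Suppose $\bar f$ is injective on $V_n$. Then $f$ is injective on $\NN\sqcup T(V_n)$.
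Indeed, if we filter by the number of letters from $V$ or $V'$, the associated graded
map is a sum of tensor products of $\id_\NN$ and $\bar f|_{V_n}$, and all the modules
involved are flat. Let $v\in V_{n+1}$ with $\bar f(v)=0$, so that $m=f(v)$ lies in
$\NN$. The element $d(v-m)$ lies in $\NN\sqcup T(V_n)$ and is killed by $f$, so it is
zero. As $H^k(f)$ is injective, $v-m\in d\M^{k-1}\subset\NN$. Hence $v=0$. By
induction on $n$, the map $f$ is injective on $\M(k)$.

Suppose now that $V'_n\subset f(\M(k))$, and let $v'\in V'_{n+1}$. Then $dv'=f(z)$
with $z\in\M(k)$, and $z$ is a cocycle by the injectivity just proved. As $H^{k+1}(f)$
is injective, $z=dm$ for some $m\in\M^k$. As $H^k(f)$ is surjective, the cocycle
$v'-f(m)$ lies in $f(\M^k)+d\NN^{k-1}=f(\M^k)$. Thus $v'\in f(\M(k))$, and
surjectivity follows by induction on $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
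For (3), apply Lemma~\ref{lem:lift} to $\rho'$ and $\varphi\rho$. We obtain $f$ with
$H^*(\rho')H^*(f)=H^*(\varphi\rho)$. If $\varphi$ is a $q$-quasi-isomorphism, then so
is $f$, and Proposition~\ref{prop:rigid} shows that $f$ is an isomorphism.

For (2), any two $(q-1)$-minimal models differ by an isomorphism and a homotopy, so
their mapping fibers are isomorphic. A $q$-minimal model restricts to a
$(q-1)$-minimal model on $\M(q-1)$. The criterion therefore follows from
Theorem~\ref{thm:existence}. If it holds at every stage, that theorem produces a
nested sequence of models, whose union is a minimal model. Conversely, a minimal model
restricts to a $q$-minimal model for each $q$.

Part (1) is the case $q=1$ of (2), since $\OO_1(A)=H^1(A)$. \qed

\section{Flat $1$-minimal models}
\label{sect:flat}

In this section we drop the assumption that $H^1(A)$ is free. We begin by applying the
preceding results to cobar constructions.

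\subsection{The structure of unipotent binomial Hopf algebras}

\begin{lemma}
\label{lem:finite}
Every finite subset of a conilpotent coalgebra lies in a subcoalgebra $C$ such that
$\bar C$ has a finite basis $x_1,\dots,x_m$, with each $\bD x_i$ in the span of the
tensors $x_j\ot x_l$ with $j,l<i$.
\end{lemma}

\begin{proof}
By \eqref{eq:filtration} and induction on $n$, every finite subset of $F_n$ lies in a
finitely generated submodule $\bar C$ with $\bD\bar C\subset\bar C\ot\bar C$. By
flatness, tensor powers of $\bar C$ embed in those of the ambient coalgebra. So
$C=R\oplus\bar C$ is a conilpotent coalgebra, free of finite rank. The submodules
$F_nC$ are saturated in $\bar C$, hence direct summands. Any basis adapted to them has
the required property.
\end{proof}

We will use Hall's powers in unipotent groups \cite{Hall}. Let $R$ have characteristic
$0$ and fraction field $K$, and let $H$ be a unipotent binomial Hopf algebra. For an
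algebra map $g\colon H\to K$ and $t\in K$, set
\begin{equation}
\label{eq:power}
g^t=\sum_{k\ge0}\binom{t}{k}(g-\eps)^{*k}.
\end{equation}
On each element of $H$ the sum is finite, and is a polynomial in $t$. For $t\in\Z$,
the map $g^t$ is a convolution power of $g$, and so is an algebra map. By
polynomiality, it is an algebra map for all $t\in K$.

\begin{theorem}
\label{thm:structure}
Let $H$ be a unipotent binomial Hopf algebra.
\begin{enumerate}[itemsep=2pt]
\item $\Omega H$ is $1$-minimal if and only if $\Prim H$ is free. In that case
$H=\Int(\bX)$ for a subset $\bX\subset\bar H$, which may be chosen to contain any
given basis of $\Prim H$.
\item If $H$ is finitely generated as a binomial algebra, then $\Prim H$ is free and
$\bX$ is finite.
\item In general, $H$ is a directed union of finitely generated, unipotent binomial
Hopf subalgebras.
\end{enumerate}
\end{theorem}

\begin{proof}
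(1) If $\Prim H=H^1(\Omega H)$ is free, Theorem~\ref{thm:existence} gives a
$1$-minimal model $\Omega H'\to\Omega H$, with first generators chosen as in
Remark~\ref{rem:degree-one}. It is an isomorphism, by Lemma~\ref{lem:rigid-one}.
Conversely, if $\Omega H$ is $1$-minimal, then $\Prim H$ is a submodule of the free
module $\bar H$.

(2) Once $\Prim H$ is known to be free, $\bX$ must be finite, since a finite
generating set involves only finitely many variables. This settles the case of a
field.

Otherwise, let $K$ be the fraction field of $R$. By the case of a field, $H\ot K$ is a
polynomial algebra on a finite set which contains a basis $e_1,\dots,e_r$ of its
primitives. So there are algebra maps $g_1,\dots,g_r\colon H\ot K\to K$ with
$g_i(e_j)=\delta_{ij}$. Let $h_1,\dots,h_m\in\bar H$ generate $H$. Each $g_i^t(h_j)$
is a polynomial in $t$ with coefficients in $K$ and no constant term. Fix a nonzero
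$t\in R$ which is a common denominator for all these coefficients. Then
$g_i^t(h_j)\in R$ for all $i$ and $j$. Since $R$ is binomial, it follows that
$g_i^t(H)\subset R$. On primitives, $g_i^t=tg_i$. Hence $(g_1^t,\dots,g_r^t)$ embeds
$\Prim H$ in $R^r$, and $\Prim H$ is free.

(3) For $C\subset H$ as in Lemma~\ref{lem:finite}, let $H_C$ be the binomial
subalgebra generated by $C$. The binomial subalgebra $H_C\ot H_C$ of $H\ot H$ contains
$\Delta C$, and hence $\Delta H_C$. So $H_C$ is a conilpotent subbialgebra. These
subalgebras form a directed family with union $H$.
\end{proof}

\begin{lemma}
\label{lem:compact}
Filtered colimits of unipotent binomial Hopf algebras exist and are computed on the
underlying modules. If $L$ is finitely generated, then $\Hom(L,-)$ commutes with them.
Consequently, the category of unipotent binomial Hopf algebras is the ind-completion
of its subcategory of finitely generated objects.
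\end{lemma}

\begin{proof}
All the defining conditions pass to filtered colimits. Write $L=\Int(\bX)$ with $\bX$
finite, by Theorem~\ref{thm:structure}. A Hopf algebra map $f\colon L\to H$ amounts to
finitely many elements $f(x)\in\bar H$ satisfying the finitely many equations
$\Delta f(x)=(f\ot f)\Delta x$. This proves the second claim. It follows that the
colimit functor from the ind-completion is fully faithful. It is essentially
surjective by Theorem~\ref{thm:structure}(3).
\end{proof}

\subsection{A natural model for connected algebras}
Let $A$ be a connected binomial cup-one dga. Let $T=\bigoplus_{n\ge0}(A^1)^{\ot n}$,
with the deconcatenation coproduct, and let $\pi\colon T\to A^1$ be the projection.
This coalgebra is cofree: if $C$ is conilpotent, every linear map
$\alpha\colon C\to A^1$ with $\alpha(1)=0$ equals $\pi\tilde\alpha$ for a unique
coalgebra map $\tilde\alpha\colon C\to T$. The component of $\tilde\alpha$ in
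$(A^1)^{\ot n}$ is $\alpha^{\ot n}$ composed with the iterated coproduct.

In particular, there is a unique coalgebra map $T\ot T\to T$ for which
$\eps+\pi\colon T\to R\oplus A^1$ preserves products. This is the quasi-shuffle
product \cite{Hoffman}. By the uniqueness in the cofree property, it is associative,
commutative, and unital. For the same reason, $\tilde\alpha\colon H\to T$ is an
algebra map whenever $\alpha\colon H\to A^1$ is multiplicative.

Define $\theta\colon T\to A^2$ by $\theta(a)=da$ and $\theta(a\ot b)=ab$, and by zero
on tensors of all other lengths. Then $\theta\tilde\alpha=d\alpha+\alpha*\alpha$. Set
\[
\delta=(1\ot\theta\ot1)(\Delta\ot1)\Delta\colon T\longrightarrow T\ot A^2\ot T,
\qquad\HH(A)=\ker\delta.
\]
Up to sign conventions, $\delta$ is the differential of the reduced bar construction
of $A$ in degree zero. So $\HH(A)$ is its zeroth cohomology.

\begin{theorem}
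\label{thm:bar}
$\HH(A)$ is a unipotent binomial Hopf algebra, and $\pi$ defines a
$1$-quasi-isomorphism $\rho_A\colon\Omega\HH(A)\to A$. For every unipotent binomial
Hopf algebra $H$, composition with $\rho_A$ is a bijection
\[
\Hom(H,\HH(A))\cong\Hom(\Omega H,A).
\]
\end{theorem}

\begin{proof}
Write $\HH=\HH(A)$. By coassociativity,
\[
(\delta\ot1)\Delta=(1\ot1\ot\Delta)\delta,\qquad
(1\ot\delta)\Delta=(\Delta\ot1\ot1)\delta.
\]
Since $T$ is flat, $\Delta\HH$ lies in both $\HH\ot T$ and $T\ot\HH$. The target of
$\delta$ is torsion-free, so $\HH$ is saturated, and \eqref{eq:sat} shows that $\HH$
is a subcoalgebra. The map $\theta=(\eps\ot1\ot\eps)\delta$ vanishes on $\HH$, so
$\pi|_\HH$ is twisting. Conversely, if $\alpha\colon C\to A^1$ is twisting, then
$\theta\tilde\alpha=0$, and hence $\delta\tilde\alpha=0$. Thus
\begin{equation}
\label{eq:universal}
\text{$\alpha$ is twisting if and only if $\tilde\alpha(C)\subset\HH$.}
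\end{equation}

Next we show that $\HH$ is a subalgebra of $T$ and is binomial. Let $C\subset\HH$ be
as in Lemma~\ref{lem:finite}. Successive Hirsch extensions with $dx_i=-\bD x_i$ make
$L=\Int(\{x_1,\dots,x_m\})$ into a unipotent binomial Hopf algebra containing $C$ as a
subcoalgebra. Extend $\pi|_C$ to a multiplicative map $\alpha\colon L\to A^1$. By
Lemma~\ref{lem:generators}, $\alpha$ is twisting. So $\tilde\alpha\colon L\to T$ is an
algebra map with image in $\HH$, and it restricts to the inclusion on $C$. Its image
is a torsion-free quotient of $L$, and hence is binomial. Every finite subset of $\HH$
lies in such an image, which proves the claim.

The map $\pi|_\HH$ is multiplicative and twisting, so it defines a morphism $\rho_A$.
The stated bijection follows from \eqref{eq:universal}.

We have $\Prim\HH=\HH\cap A^1=Z^1(A)=H^1(A)$, so $H^1(\rho_A)$ is bijective. Finally,
let $z\in Z^2(\Omega\HH)$ with $\rho_A(z)=da$. Form the conilpotent coalgebra
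$C=\HH\oplus Ry$ with $\bD y=-z$, and extend $\pi|_\HH$ to $\alpha\colon C\to A^1$ by
$\alpha(y)=a$. This map is twisting. So $\tilde\alpha\colon C\to\HH$ is a coalgebra
map which is the identity on $\HH$, and $z=d\tilde\alpha(y)$. Hence $H^2(\rho_A)$ is
injective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}
\label{subsec:proof-flat}
The first assertion of (1) is Theorem~\ref{thm:bar}. Given a connected
$\Delta$-complex $X$, choose a maximal tree $X_0\subset X$, and set
\[
A_X=R\oplus C^1(X,X_0;R)\oplus C^{\ge2}(X;R)\subset C^*(X;R).
\]
This is a connected binomial cup-one subalgebra. The quotient is the reduced cochain
complex of $X_0$, so the inclusion is a quasi-isomorphism. Composing it with
$\rho_{A_X}$ gives a flat $1$-minimal model for $C^*(X;R)$.

Part (3) follows from Theorem~\ref{thm:structure}, since $\Prim H\cong H^1(A)$ for any
flat $1$-minimal model $\Omega H\to A$.

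For (2), let $\rho\colon\Omega H\to A$ and $\rho'\colon\Omega H'\to A$ be flat
$1$-minimal models. Write $H$ as a directed union of finitely generated Hopf
subalgebras $L$. Each $\Omega L$ is $1$-minimal. By Lemmas~\ref{lem:lift} and
\ref{lem:unique-lift}, there is a unique pair consisting of a morphism
$f_L\colon\Omega L\to\Omega H'$ and a pointed homotopy from $\rho|_{\Omega L}$ to
$\rho'f_L$. By uniqueness, these pairs are compatible, and they define a unique such
pair $(f,s)$ on $\Omega H$. The morphism $f$ is a $1$-quasi-isomorphism, so it is an
isomorphism by Lemma~\ref{lem:rigid-one}. \qed

\subsection{Augmented algebras}
For a general augmented algebra $A$, we do not assert that a flat $1$-minimal model
exists. The Hopf algebra $\HH(A)$ can still be defined by a universal property, under
the weakest possible condition on $H^1(A)$.

\begin{theorem}
\label{thm:represent}
Let $A$ be augmented, with $H^0(A)=R$. The following are equivalent.
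\begin{enumerate}
\item $H^1(A)$ is torsion-free.
\item There is a unipotent binomial Hopf algebra $\HH(A)$ with
$\Hom(L,\HH(A))\cong[\Omega L,A]_*$, naturally in finitely generated $L$.
\end{enumerate}
The Hopf algebra $\HH(A)$ is then functorial for augmentation-preserving morphisms,
and $1$-quasi-isomorphisms induce isomorphisms. If $\Omega H\to A$ is a flat
$1$-minimal model, then $\HH(A)\cong H$.
\end{theorem}

\begin{proof}
Let $L=\Int(\{x\})$ with $x$ primitive. Then $\varphi^c(x)=\varphi(x)+dc(x)$, so
$[\Omega L,A]_*=H^1(A)$, while $\Hom(L,H)=\Prim H$. The endomorphism $x\mapsto rx$ of
$L$ acts on both sets as multiplication by $r$. Since $\Prim H$ is torsion-free, (2)
implies (1).

Assume (1). Let $\mathcal{E}$ be the essentially small category of pairs
$(L,[\varphi])$, with $L$ finitely generated and $[\varphi]\in[\Omega L,A]_*$. An
arrow is a Hopf algebra map which pulls the class of the target back to the class of
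the source.

We claim that every object $(L,[\varphi])$ maps to an object $(L'',[\psi])$ with
$H^1(\psi)$ injective. By (1) and Theorem~\ref{thm:structure}(2), the kernel of
$H^1(\varphi)$ is a direct summand of $\Prim L$. Suppose it is nonzero. By
Theorem~\ref{thm:structure}(1), we may write $L=\Int(\bX)$, where some primitive
$y\in\bX$ satisfies $\varphi(y)=db$ with $b\in A^0$. We may assume $\eps_A(b)=0$. Let
$c\colon L\to A^0$ be the algebra map which sends $y$ to $-b$ and the other variables
to $0$. Then $[\varphi^c]=[\varphi]$ and $\varphi^c(y)=0$.

Let $w\colon L\to L_1=\Int(\bX\setminus\{y\})$ be the surjection which sends $y$ to
$0$. Any algebra map from $L$ to a binomial algebra which kills $y$ factors through
$w$. This applies to $\eps$, to $(w\ot w)\Delta$, and to $\eps+\varphi^c$. Hence $L_1$
is a unipotent Hopf quotient of $L$, and $\varphi^c$ factors through a morphism
$\Omega L_1\to A$. The cardinality of $\bX$ is an invariant of $L$: it is the
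transcendence degree of $L\ot K$ in characteristic $0$, and $\log_p\dim L$ over
$\F_p$. It has dropped by one, so repeating this step proves the claim.

Next, $\mathcal{E}$ is filtered. It contains the object given by $L=R$. Two objects
$(L,[\varphi])$ and $(L',[\varphi'])$ both map to $L\ot L'$, equipped with the
multiplicative map extending $\varphi$ and $\varphi'$; this map is twisting by
Lemma~\ref{lem:generators}. Given parallel arrows
$v_1,v_2\colon(L',[\varphi'])\to(L,[\varphi])$, choose
$w\colon(L,[\varphi])\to(L'',[\psi])$ as in the claim. Both $\psi\circ\Omega(wv_1)$
and $\psi\circ\Omega(wv_2)$ lie in the orbit of $\varphi'$, so $wv_1=wv_2$ by
Lemma~\ref{lem:unique-lift}.

Set $\HH(A)=\colim_{\mathcal{E}}L$. For finitely generated $L_0$,
Lemma~\ref{lem:compact} gives
\[
\Hom(L_0,\HH(A))=\colim_{\mathcal{E}}\Hom(L_0,L)=[\Omega L_0,A]_*,
\]
where the last equality expresses a presheaf as the colimit of the representable
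presheaves over it. This proves (2). Uniqueness and functoriality of $\HH(A)$ follow
from Lemma~\ref{lem:compact} and the Yoneda lemma.

The maps $H^*(\varphi)$ assemble to a natural map $H^*(\Omega\HH(A))\to H^*(A)$. It is
bijective in degree $1$, by the first paragraph. It is injective in degree $2$: if
$z\in Z^2(\Omega L)$ and $\varphi(z)=da$, then the Hirsch extension with $dy=z$ and
$\varphi(y)=a$ is an object of $\mathcal{E}$ in which $z$ is exact. So a
$1$-quasi-isomorphism $A\to A'$ induces a $1$-quasi-isomorphism
$\Omega\HH(A)\to\Omega\HH(A')$, which is an isomorphism by Lemma~\ref{lem:rigid-one}.

Finally, if $\Omega H\to A$ is a flat $1$-minimal model, then
$\Hom(L,H)\to[\Omega L,A]_*$ is surjective by Lemma~\ref{lem:lift} and injective by
Lemma~\ref{lem:unique-lift}.
\end{proof}

\section{Pro-groups and the fundamental group}
\label{sect:groups}

From now on, $R=\Z$ or $\F_p$. For a unipotent binomial Hopf algebra $H$, let $G(H)$
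be the group of algebra maps $H\to R$ under convolution.

\subsection{Finitely generated Hopf algebras}
Over $\Z$, the next result is due to Ekedahl \cite{Ekedahl}; see also
\cite[Theorem~1.6]{PS}. We include a proof in our language.

\begin{proposition}
\label{prop:groups}
The functor $G$ is an anti-equivalence from the finitely generated, unipotent binomial
Hopf algebras to $\TT_R$. Each such Hopf algebra $H$ embeds in the algebra of
functions $G(H)\to R$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:structure}, $H=\Int(\{x_1,\dots,x_m\})$, where $\bD x_i$ involves
only the earlier variables. The coordinates $x_i$ identify $G(H)$ with $R^m$ and
exhibit it as an iterated central extension by copies of $R$. So $G(H)\in\TT_R$.

Over $\F_p$, the algebra $H$ consists of all functions on $G(H)$. The functions on any
finite $p$-group $\Gamma$ form a conilpotent coalgebra, because the augmentation ideal
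of $\F_p[\Gamma]$ is nilpotent. This settles the case $R=\F_p$.

Over $\Z$, the algebra $H$ consists of the integer-valued polynomial functions on
$G(H)=\Z^m$, so $G$ is faithful. Let $g_i\in G(H)$ be the $i$-th unit vector. By
\eqref{eq:power}, the $i$-th coordinate of $g_1^{a_1}\cdots g_m^{a_m}$ is $a_i$ plus
an integer-valued polynomial in $a_1,\dots,a_{i-1}$. So the $a_i$ are also coordinates
on $G(H)$, and they belong to $H$. Given a homomorphism $\gamma\colon G(H)\to G(H')$
and $h'\in H'$, the value of $h'$ at $\gamma(g_1)^{a_1}\cdots\gamma(g_m)^{a_m}$ is an
integer-valued polynomial in the $a_i$, again by \eqref{eq:power}. Hence pullback
along $\gamma$ is a Hopf algebra map $H'\to H$, and $G$ is full.

By a theorem of Hall \cite{Hall}, every $\Gamma\in\TT_\Z$ has coordinates
$\Gamma\cong\Z^m$, with the identity at $0$, such that $(xy)_i-x_i-y_i$ is an
integer-valued polynomial in the earlier coordinates of $x$ and $y$. These polynomials
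define a sequence of Hirsch extensions whose group is $\Gamma$.
\end{proof}

We denote the inverse functor by $\Gamma\mapsto\PP(\Gamma)$. We will use the fact that
evaluation of functions,
\begin{equation}
\label{eq:evaluation}
\Omega\PP(\Gamma)\longrightarrow C^*(B\Gamma;R),
\end{equation}
is a quasi-isomorphism for every $\Gamma\in\TT_R$, where $B\Gamma$ is the bar
construction. This is \cite[Lemma~8.11(2)]{PS}; over $\Z$ it is also proved in
\cite{Ekedahl}.

\subsection{Proof of Theorem~\ref{thm:groups}}
\label{subsec:proof-groups}
By Lemma~\ref{lem:compact} and Proposition~\ref{prop:groups}, the functor
$\{\Gamma_\lambda\}\mapsto\colim\PP(\Gamma_\lambda)$ is an anti-equivalence from
$\Pro(\TT_R)$ to the unipotent binomial Hopf algebras. Let $\GG(A)$ correspond to
$\HH(A)$. Part (2) is then a restatement of Theorem~\ref{thm:represent}.

For (1), Theorem~\ref{thm:bar} says that $\HH$ is right adjoint to the fully faithful
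functor $\Omega$. Hence $\HH\Omega\cong\id$. The counit $\rho_A$ is a
$1$-quasi-isomorphism, and $\HH$ inverts $1$-quasi-isomorphisms by
Lemma~\ref{lem:rigid-one}. So $\HH$ and $\Omega$ induce inverse equivalences after
localization. The statement on cohomology is the colimit of \eqref{eq:evaluation}.

For (3), we may replace $C^*(X;R)$ by the connected algebra $A_X$ of
Section~\ref{subsec:proof-flat}. The following correspondence is the one used in
\cite{PSgroups}. A multiplicative map $\varphi\colon H\to A_X^1$ is the same as a
family of elements $g_e=\eps+\varphi(\,\cdot\,)(e)$ of $G(H)$, indexed by the edges of
$X$, with $g_e=1$ on the tree $X_0$. On a $2$-simplex with edges
$e_{01},e_{12},e_{02}$, equation \eqref{eq:twisting} reads
$g_{e_{01}}g_{e_{12}}=g_{e_{02}}$. Hence
\[
\Hom(\GG(A_X),\Gamma)=\Hom(\Omega\PP(\Gamma),A_X)=\Hom(\pi_1(X),\Gamma),
\]
naturally in $\Gamma\in\TT_R$. The class $\TT_R$ is closed under subgroups and finite
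products. So the quotients of $\pi_1(X)$ in $\TT_R$ form a cofiltered system which
represents the same functor. \qed

\smallskip
In particular, $\HH(A_X)$ is the algebra of functions on $\pi_1(X)$ which are pulled
back from $\PP(\Gamma)$, for some quotient $\Gamma\in\TT_R$.

\subsection{Torsion in the second obstruction}
Let $X$ be a connected $\Delta$-complex, and let $\rho$ be a flat $1$-minimal model
for $C^*(X;\Z)$. By Theorem~\ref{thm:flat}, the group $\OO_2(X)=H^3(\Fib(\rho))$ is
well defined up to isomorphism. When $H^1(X;\Z)$ is free, it is the obstruction
appearing in Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:torsion}
The group $\OO_2(X)$ has no $p$-torsion if and only if every finite $p$-quotient of
$\pi_1(X)$ factors through a quotient in $\TT_\Z$.
\end{theorem}

\begin{proof}
Let $A=A_X$, over $\Z$, and take $\rho=\rho_A$. Then $A/p$ is the corresponding
algebra over $\F_p$. Since $a^p\equiv a$ modulo $p$ in any binomial ring, $\HH(A)/p$
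is a unipotent binomial Hopf algebra over $\F_p$. By Theorem~\ref{thm:bar}, the
reduction $\bar\rho$ of $\rho$ equals $\rho_{A/p}\circ\Omega j$ for a unique Hopf
algebra map
\[
j\colon\HH(A)/p\longrightarrow\HH(A/p).
\]
In terms of functions on $\pi_1(X)$, the map $j$ is reduction modulo $p$.

The complex $\Fib(\rho)$ is torsion-free and has no cohomology in degrees at most $2$.
Hence $H^i(\Fib(\bar\rho))=0$ for $i\le1$, while $H^2(\Fib(\bar\rho))$ is the kernel
of multiplication by $p$ on $\OO_2(X)$. By Lemma~\ref{lem:rigid-one}, $j$ is
injective, and it is surjective if and only if $\OO_2(X)$ has no $p$-torsion.

Suppose $j$ is surjective, and let $Q$ be a finite $p$-quotient of $\pi_1(X)$. The
finitely many functions $Q\to\F_p$ are reductions of elements of a single
$\PP(\Gamma)$, for a quotient $\Gamma\in\TT_\Z$. They separate the points of $Q$, so
$\pi_1(X)\to Q$ factors through $\Gamma$.

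Conversely, suppose each such $Q$ is dominated by a quotient $\Gamma\in\TT_\Z$. By
\eqref{eq:evaluation}, $\OO_2(B\Gamma)=0$, so the map $j$ for the space $B\Gamma$ is
surjective. Hence every function $Q\to\F_p$ is the reduction of an element of
$\PP(\Gamma)$. It follows that $j$ is surjective for $X$.
\end{proof}

\section{Examples}
\label{sect:examples}

We conclude with examples which show that the hypotheses of our theorems are needed.

\subsection{Obstructions and pro-objects}

\begin{example}
Let $X$ be a countably infinite wedge of circles. Then $H^1(X;\Z)$ is a countably
infinite product of copies of $\Z$, which is not free \cite{Baer}. So $X$ has no
$1$-minimal model over $\Z$. It does have a flat $1$-minimal model over $\Z$, and a
minimal model over each $\F_p$.
\end{example}

\begin{example}
Let $X$ be the Klein bottle. Its integral $1$-minimal model is $\Omega\PP(\Z)$, which
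has no cohomology above degree $1$. Hence $\OO_2(X)=H^2(X;\Z)=\Z/2$, and there is no
integral $2$-minimal model. As Theorem~\ref{thm:torsion} predicts, the quotient
$(\Z/2)^2$ of $\pi_1(X)$ does not factor through $\Z$, the largest torsion-free
nilpotent quotient.
\end{example}

\begin{example}
Let $H$ correspond to the pro-group $\Z\leftarrow\Z\leftarrow\cdots$, in which each
map is multiplication by $2$. Then $H^1(\Omega H)=\Z[1/2]$, while the inverse limit
$G(H)$ is trivial. So in Theorem~\ref{thm:groups} one cannot replace pro-objects over
$\Z$ by their limits.
\end{example}

\subsection{The two additional axioms}

\begin{example}
\label{ex:axiom5}
Without condition (v), existence fails. Let $R=\Z$, and let $H=\Int(\{x\})$ with $x$
primitive. Set $A=\Omega H\oplus(\Z/2)e$, where $e$ is a cocycle of degree $2$ whose
products with elements of positive degree vanish. Keep the $\cup_1$-product of
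$\Omega H$, and change the differential in degree $1$ to
\[
d_Ah=-\bD h+h(2)\,e.
\]
This is a dga with $D^2(A)=\bar H\ot\bar H$. We have $d_Ah\in D^2(A)$ exactly when
$h(2)$ is even. Such elements are closed under $\cup_1$, and $d_A=-\bD$ on them. So
$A$ satisfies (i)--(iv) and (vi), with $H^0(A)=\Z$ and $H^1(A)=\Z x$.

A $1$-minimal model $\rho\colon\M\to A$ would have $x$, and hence $\zeta_2(x)$, in its
image. Since $d\M^1\subset D^2(\M)$, this forces $d_A\zeta_2(x)\in D^2(A)$. But
$d_A\zeta_2(x)=-x\ot x+e$.
\end{example}

\begin{example}
\label{ex:axiom6}
Without condition (vi), the homotopy in the uniqueness statement may not exist. Let
$A=C^*([0,1];R)\oplus Ra\oplus Rb$, with $a$ and $b$ in degree $1$ and $A^{\ge2}=0$.
Declare $a,b,u$ to be orthogonal idempotents for $\cup_1$, and define the
$A^0$-bimodule structure by
\[
a=t_0at_0,\qquad b-a=t_1(b-a)t_1.
\]
Then (i)--(v) hold, $H^0(A)=R$, and $H^1(A)=R^2$. A morphism $\Omega H\to A$ is the
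same as a triple $(g_a,g_b,g_u)$ of elements of $G(H)$, via
\[
\varphi=(g_a+g_b-2)\,a+(g_b-1)(b-a)+(g_u-1)\,u.
\]

The subalgebra $B=R\oplus Ra\oplus Rb$ is the cochain algebra of a wedge of two
circles. Let $H=\HH(B)$, and let $g,h\in G(H)$ correspond to the two circles. Then $H$
is the tensor coalgebra on $a$ and $b$, and its dual is the ring of noncommutative
power series in $g-1$ and $h-1$. By Section~\ref{subsec:proof-groups}, each element of
$G(H)$ agrees, to any prescribed order, with a word in $g^{\pm1}$ and $h^{\pm1}$.

The triples $\rho=(g,h,g)$ and $\rho'=(g,h,1)$ are both $1$-minimal models for $A$,
since $u$ is exact and $H^2(\Omega H)=0$. For any morphism
$f\colon\Omega H\to\Omega H$, the composite $\rho'f$ is a triple $(g',h',1)$. Suppose
there is a homotopy from $\rho$ to $\rho'f$. It has the form $c=c_0t_0+c_1t_1$, where
$c_0$ and $c_1$ are power series with constant term $1$. Equation \eqref{eq:gauge},
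which does not depend on (vi), gives
\[
c_0=gc_1,\qquad c_1h'=hc_1,\qquad c_0(g'+h')=(g+h)c_0.
\]
Hence $c_0g'c_0^{-1}=g+h-ghg^{-1}$. Map the power series ring to $2\times2$ matrices
over $R[z]/(z^5)$ by
\[
g\mapsto\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
h\mapsto\begin{pmatrix}1&0\\z&1\end{pmatrix}.
\]
The element $g'$ has the same image as a word in $g^{\pm1}$ and $h^{\pm1}$, so its
image has determinant $1$. On the other hand,
\[
g+h-ghg^{-1}\mapsto\begin{pmatrix}1-z^2&z+z^3\\0&1+z^2\end{pmatrix},
\]
which has determinant $1-z^4$. This is a contradiction.
\end{example}

\end{document}
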